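\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathfrak M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bbe}{\boldsymbol\beta}

\title{\bfseries A short proof of the dynamical Chowla conjecture\\
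for polynomials of large Birch rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Bergelson and Richter showed that the orbits of a uniquely ergodic
system remain equidistributed when sampled at the times $\Omega(n)$. In 2026,
Wang and Yang replaced $n$ by the values of any integer polynomial of degree
$d\ge2$ whose Birch rank exceeds $(d-1)2^{d-1}$. Their argument rests on
Birch's asymptotic formula in twice as many variables. In this article, we
prove their theorem without Birch's theorem, singular series, singular
integrals or major-arc approximations. A Weyl inequality with no logarithmic
loss, proved here in full, reduces it to the case of arithmetic progressions
by dominated convergence. The same argument treats integer points in
algebraic varieties under a weaker rank condition than theirs.
\end{abstract}

\section{Introduction}

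For a nonzero integer $t$, write $\Omega(t)$ for the number of primes in the
factorization of $|t|$, repetitions included. Set $\Omega(0)=0$, and let
$\lambda=(-1)^\Omega$ be the Liouville function. In 1965, Chowla
\cite{Chowla} predicted that $\lambda(P(n))$ has mean zero unless the integer
polynomial $P$ is a constant multiple of a square. For linear $P$, this
amounts to the prime number theorem in arithmetic progressions.

In 2022, Bergelson and Richter found a dynamical form of the linear case.
Throughout, $(X,\nu,T)$ is a \emph{uniquely ergodic system}: $T$ is a
continuous self-map of a compact metric space $X$, and it preserves exactly
one Borel probability measure $\nu$. By \cite[Corollary 1.16]{BR},
\begin{equation}\label{eq:BR}
 \lim_{N\to\infty}\frac1N\sum_{n=1}^N f(T^{\Omega(qn+a)}x)=\int_Xf\dd\nu
\end{equation}
for all $x\in X$, $f\in C(X)$ and integers $0\le a<q$. Analogues were obtained
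by Donoso, Le, Moreira and Sun \cite{DLMS} for $m^2+n^2$, and by Qi and Zheng
\cite{QZ} for irreducible binary cubic forms. Wang and Yi \cite{WangYi}
proposed a conjecture for general polynomials, and Wang and Yang \cite{WY}
confirmed it when the Birch rank is large. In this article, we give a simpler
proof of the latter result.

\subsection{Main result for polynomials of several variables}

Let $\mathbf A=(A_1,\dots,A_R)$ be a tuple of integer polynomials of degree
$d\ge2$ in $k$ variables. Denote by $\Crit(\mathbf A)\subset\C^k$ the set on
which the gradients of their degree-$d$ homogeneous parts are linearly
dependent. The \emph{Birch rank} of $\mathbf A$ is
$\B(\mathbf A)=k-\dim\Crit(\mathbf A)$. For a single polynomial $P$ with
leading form $P_d$, this reads
\[
 \B(P)=k-\dim\{\bu\in\C^k:\nabla P_d(\bu)=0\}.
\]
We abbreviate $[N]=\{1,\dots,N\}$ and $C_d=(d-1)2^{d-1}$.

\begin{theorem}[{Wang and Yang \cite[Theorem 1.1]{WY}}]\label{thm:main}
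Suppose that $P\in\Z[X_1,\dots,X_k]$ has degree $d\ge2$ and that
\begin{equation}\label{eq:rank}
 \B(P)>(d-1)2^{d-1}.
\end{equation}
Then in any uniquely ergodic system $(X,\nu,T)$, all $x\in X$ and $f\in C(X)$
satisfy
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\frac1{N^k}\sum_{\bn\in[N]^k}
 f\bigl(T^{\Omega(P(\bn))}x\bigr)=\int_Xf\dd\nu.
\end{equation}
\end{theorem}

For $d=2$, the hypothesis says that the quadratic part has rank at least
three. Taking $T$ to be the swap of two points, one finds for instance that
$\lambda(n_1^2+n_2^2+n_3^2+1)$ has mean zero.

\subsection{Generalization to integer points in algebraic varieties}

Our argument also allows the variables to be constrained by equations.

\begin{theorem}\label{thm:var}
Let $r\ge1$, and let $F_1,\dots,F_r,P\in\Z[X_1,\dots,X_k]$ be polynomials of
degree $d\ge2$ with
\begin{equation}\label{eq:varrank}
 \B(\mathbf F,P)>(r+1)\bigl(r+\tfrac32\bigr)C_d,
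 \qquad \mathbf F=(F_1,\dots,F_r).
\end{equation}
Fix a bounded axis-parallel box $\mathcal R\subset\R^k$, and let $V_N$ be the
set of integer zeros of $\mathbf F$ in $N\mathcal R$. Then in any uniquely
ergodic system $(X,\nu,T)$, all $x\in X$ and $f\in C(X)$ satisfy
\begin{equation}\label{eq:var}
 \sum_{\bn\in V_N}f\bigl(T^{\Omega(P(\bn))}x\bigr)
 =|V_N|\int_Xf\dd\nu+o(N^{k-rd}).
\end{equation}
\end{theorem}

Birch's theorem is not needed for \eqref{eq:var} either. It enters only if one
wishes to divide by $|V_N|$. It gives $|V_N|\gg N^{k-rd}$ for large $N$,
provided that $\B(\mathbf F)>r(r+1)C_d$, that $\mathbf F$ has a nonsingular
zero in every $\Z_p^k$, and that the leading forms of $\mathbf F$ have a
nonsingular zero in the interior of $\mathcal R$. See \cite{Birch} and, for
inhomogeneous polynomials, the discussion after \cite[Theorem 1.2]{BHB}. Since
$\B(\mathbf F)\ge\B(\mathbf F,P)$, the first proviso follows from
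\eqref{eq:varrank}. So under the two solubility conditions, the average over
$V_N$ tends to $\int_Xf\dd\nu$.

Wang and Yang \cite[Theorem 1.6]{WY} reach this conclusion under the
hypothesis
\[
 \min\{\B(\mathbf F),\,2\B(\mathbf F,P)\}>(2r+1)(2r+2)C_d,
\]
which implies \eqref{eq:varrank} for every $r\ge1$. As an example, the pair
$F=X_1^2+\dots+X_{k-1}^2-X_k^2$ and $P=\sum_jjX_j^2$ has $\B(F,P)=k-1$. Our
condition holds for $k\ge12$, and theirs for $k\ge25$. The separate results of
\cite{WY} on diagonal forms depend on mean values of one-variable Weyl sums,
and we do not revisit them.

\subsection{Main ideas in the proofs}

Let $e(t)=\exp(2\pi it)$ and
\[
 S_{P,N}(\alpha)=\sum_{\bn\in[N]^k}e(\alpha P(\bn)).
\]
The limit \eqref{eq:BR} comes with no rate, so it controls only those
frequencies $\alpha$ that lie very near a rational of bounded denominator. At
all other frequencies the saving has to come from $S_{P,N}$. The usual Weyl
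inequalities lose a factor $N^\varepsilon$ \cite[Lemma 4.3]{Birch} or a power
of $\log N$ \cite[Lemma 3.3]{BP}, so they say nothing when the denominator is
a large constant. Wang and Yang obtain the saving by subtracting two
asymptotic formulas: Birch's formula for the equation $P(\bu)=P(\bv)$, and an
evaluation of $\int|S_{P,N}|^2$ over the major arcs.

We remove the loss instead. The logarithm in Weyl's inequality comes from a
harmonic series. If the inequality is first raised to a power $p>1$, that
series converges. The price is an arbitrarily small decrease in the exponent,
which the strict inequality \eqref{eq:rank} absorbs. One upper bound for
$S_{P,N}$ then serves on the whole circle, and no main term has to be
computed. Apart from \eqref{eq:BR}, the proof of Theorem~\ref{thm:main} quotes
only Dirichlet's approximation theorem and two textbook facts about dimension.

The other ingredients have the following sources. The Fourier identity
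\eqref{eq:fourier} and the use of \eqref{eq:BR} near a fixed rational follow
\cite{WY}. The sequence of steps in Section~\ref{sec:main} (differencing,
shrinking, intersecting with the diagonal) is the opening part of Birch's
method \cite{Birch}. The shrinking lemma is Davenport's
\cite[Lemma 12.6]{Davenport}, and our proof of its shifted form adapts the
elementary proof of Bernert \cite[Section 6]{Bernert}. Halving Birch's rank
condition by Parseval's identity goes back at least to the work of Destagnol
and Sofos \cite{DS1} on prime values. In \cite{DS2}, the same authors used
Birch's asymptotic formula to pass from fixed progressions to the values of
smooth forms in more than $2C_d$ variables. Diao and Wurzinger \cite{DW} have
recently lowered the rank condition in Birch's theorem for a single form by
means of Deligne's bounds; we do not use their work.

Section~\ref{sec:circle} reduces \eqref{eq:main} to a pointwise bound for
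$S_{P,N}$, which is proved in Section~\ref{sec:main}. Section~\ref{sec:var}
deals with varieties.

\section{Circle method}\label{sec:circle}

For a real vector $\bxi$, we write $|\bxi|$ for its maximum norm and
$\|\bxi\|$ for its distance, in that norm, from the integer lattice. Implied
constants never depend on $N$, $Q$ or $\alpha$.

\begin{definition}
A bounded sequence $b:\Z\to\C$ is \emph{aperiodic} if, for each residue class
$a\bmod q$ and each choice of sign,
\[
 \sum_{\substack{1\le t\le M\\ t\equiv a\ (\mathrm{mod}\ q)}}b(\pm t)=o(M)
 \qquad(M\to\infty).
\]
\end{definition}

By \eqref{eq:BR}, the even sequence
\begin{equation}\label{eq:b}
 b(t)=f(T^{\Omega(t)}x)-\int_Xf\dd\nu
\end{equation}
is aperiodic. Given an aperiodic $b$ and a constant $c\ge1$, put
\[
 B_N(\alpha)=\sum_{|t|\le cN^d}b(t)e(-t\alpha)\qquad(\alpha\in\T=\R/\Z).
\]
Parseval's identity gives $\|B_N\|_2\ll N^{d/2}$. For real $Q\ge1$, let
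\[
 \M_N(Q)=\{\alpha\in\T:\|q\alpha\|\le QN^{-d}
 \text{ for some integer }1\le q\le Q\}.
\]

\begin{lemma}\label{lem:I}
The integrals $I_N(Q)=\int_{\M_N(Q)}|B_N(\alpha)|\dd\alpha$ satisfy
$I_N(Q)\ll Q$. For each fixed $Q$, they tend to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Each $q$ contributes a set of measure at most $2QN^{-d}$, so $\M_N(Q)$ has
measure at most $2Q^2N^{-d}$. The first claim follows by Cauchy--Schwarz.

Now fix $Q$. Every point of $\M_N(Q)$ is $a/q+\beta$ with $0\le a<q\le Q$ and
$|\beta|\le QN^{-d}$. By partial summation,
\[
 |B_N(a/q+\beta)|\le|b(0)|+(1+2\pi cQ)\sum_{\pm}\,\max_{M\le cN^d}
 \Bigl|\sum_{t=1}^Mb(\pm t)e(\mp at/q)\Bigr|.
\]
Sorting $t$ by its residue modulo $q$ shows that the innermost sum is $o(M)$.
Hence $B_N=o(N^d)$ uniformly on $\M_N(Q)$, and we multiply by the measure of
this set.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $P\in\Z[X_1,\dots,X_k]$ have degree $d$. Suppose that, for some $\rho>1$,
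\begin{equation}\label{eq:weyl}
 |S_{P,N}(\alpha)|\ll N^kQ^{-\rho}
 \qquad\text{whenever $Q\ge1$ and $\alpha\notin\M_N(Q)$.}
\end{equation}
Then $\sum_{\bn\in[N]^k}b(P(\bn))=o(N^k)$ for every aperiodic sequence $b$.
\end{proposition}

\begin{proof}
Take $c$ so large that $|P|\le cN^d$ on $[N]^k$. By orthogonality,
\begin{equation}\label{eq:fourier}
 \sum_{\bn\in[N]^k}b(P(\bn))=\int_\T S_{P,N}(\alpha)B_N(\alpha)\dd\alpha.
\end{equation}
Since $\M_N(Q)=\T$ for $Q\ge N^d$, each $\alpha$ lies in $\M_N(2^j)$ for a
least $j\ge0$. For this $j$ we have $|S_{P,N}(\alpha)|\ll N^k2^{-j\rho}$. This
is trivial if $j=0$, and otherwise it is \eqref{eq:weyl} with $Q=2^{j-1}$.
Thus
\begin{equation}\label{eq:dyadic}
 \frac1{N^k}\Bigl|\sum_{\bn\in[N]^k}b(P(\bn))\Bigr|
 \ll\sum_{j\ge0}2^{-j\rho}I_N(2^j).
\end{equation}
By Lemma~\ref{lem:I}, the $j$th term tends to zero and is $O(2^{-j(\rho-1)})$
uniformly in $N$. Dominated convergence finishes the proof.
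\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to prove \eqref{eq:weyl}. We begin with the shrinking lemma.

\begin{lemma}\label{lem:shrink}
Let $L$ be a real symmetric $k\times k$ matrix, $\bxi\in\R^k$ and
$0<\eta<1/(8kN)$. For every positive integer $Z$,
\[
 \#\{\bu\in\Z^k:|\bu|\le N,\ \|L\bu-\bxi\|\le\eta\}
 \le Z^k\,\#\{\bu\in\Z^k:|\bu|\le2N/Z,\ \|L\bu\|\le2\eta/Z\}.
\]
\end{lemma}

\begin{proof}
The left side is the size of the set $E$ of pairs $(\bu,\bv)\in\Z^{2k}$ with
$|\bu|\le N$ and $|L\bu-\bxi-\bv|\le\eta$. Every $(\bu,\bv)\in E-E$ satisfies
$|\bu|\le2N$ and $|L\bu-\bv|\le2\eta$. For two elements of $E-E$, the symmetry
of $L$ gives
\[
 |\bu\cdot\bv'-\bu'\cdot\bv|
 =|\bu\cdot(\bv'-L\bu')-\bu'\cdot(\bv-L\bu)|\le8kN\eta<1,
\]
so the integer $\bu\cdot\bv'-\bu'\cdot\bv$ is zero. The real span of $E-E$ is
therefore isotropic for a nondegenerate bilinear form on $\R^{2k}$, and has
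dimension at most $k$. Hence $E$ lies in a coset of a subgroup of $\Z^{2k}$ of
rank at most $k$, and it meets at most $Z^k$ residue classes modulo $Z$. Fix
$(\bu_0,\bv_0)\in E$. The map $(\bu,\bv)\mapsto(\bu-\bu_0)/Z$ sends the
elements of $E$ congruent to $(\bu_0,\bv_0)$ injectively into the set on the
right.
\end{proof}

Put $D=k(d-1)$, and write vectors with $D$ coordinates as
$\bh=(\bh_1,\dots,\bh_{d-1})$. For a polynomial $\phi\in\R[X_1,\dots,X_k]$ of
degree at most $d$, define
\[
 \Gamma_\phi(\bh)=(\bh_1\cdot\nabla)\cdots(\bh_{d-1}\cdot\nabla)\nabla\phi.
\]
This vector does not depend on $X_1,\dots,X_k$. As a function of any single
$\bh_i$ it is linear, and its matrix is a Hessian, hence symmetric. If
$\phi_d$ is the degree-$d$ part of $\phi$, then
\begin{equation}\label{eq:diag}
 \Gamma_\phi(\bu,\dots,\bu)=(d-1)!\,\nabla\phi_d(\bu).
\end{equation}
By an \emph{$N$-box} we mean a product of $k$ sets, each consisting of at most
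$N$ consecutive integers.

\begin{lemma}\label{lem:weyl}
Let $s>2^{d-1}$ and $1\le H\le N$. For every $\phi$ as above and every $N$-box
$\mathcal I$,
\[
 \Bigl|\frac1{N^k}\sum_{\bn\in\mathcal I}e(\phi(\bn))\Bigr|^s\ll_{k,d,s}
 \frac1{H^D}\,\#\bigl\{\bh\in\Z^D:|\bh|\le H,\
 \|\Gamma_\phi(\bh)\|\le H^{d-1}N^{-d}\bigr\}.
\]
\end{lemma}

\begin{proof}
Call the right side $\delta$. Let $\eta=1/(9kN)$ and $Z=\lceil2N/H\rceil$, so
that $2\le Z\le3N/H$. Apply Lemma~\ref{lem:shrink} to $\bh_1,\dots,\bh_{d-1}$
in turn, each time keeping the other vectors fixed. The $i$th application has
$(2/Z)^{i-1}\eta$ in place of $\eta$, and only the first involves a shift.
Since $2N/Z\le H$ and $(2/Z)^{d-1}\eta\le H^{d-1}N^{-d}$, we obtain
\begin{equation}\label{eq:cube}
 \#\{\bh\in\Z^D:|\bh|\le N,\ \|\Gamma_\phi(\bh)-\bxi\|\le\eta\}
 \le Z^DH^D\delta\le(3N)^D\delta
\end{equation}
for every $\bxi\in\R^k$.

Write $\sigma(\phi,\mathcal I)=N^{-k}\sum_{\bn\in\mathcal I}e(\phi(\bn))$ and
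$\Delta_\bu\phi(\bn)=\phi(\bn+\bu)-\phi(\bn)$. Then
\[
 |\sigma(\phi,\mathcal I)|^2
 =N^{-k}\sum_{|\bu|\le N}
 \sigma\bigl(\Delta_\bu\phi,\ \mathcal I\cap(\mathcal I-\bu)\bigr),
\]
and each $\mathcal I\cap(\mathcal I-\bu)$ is again an $N$-box. Use this
identity $d-1$ times, with Cauchy--Schwarz between consecutive uses. The final
phase $\Delta_{\bh_1}\cdots\Delta_{\bh_{d-1}}\phi(\bn)$ differs from
$\Gamma_\phi(\bh)\cdot\bn$ by a constant, so summing geometric progressions
gives
\[
 |\sigma(\phi,\mathcal I)|^{2^{d-1}}\ll N^{-D}\sum_{|\bh|\le N}
 W(\Gamma_\phi(\bh)),\qquad W(\bxi)=\prod_{j=1}^k\frac1{1+N\|\xi_j\|}.
\]

Reduce $\Gamma_\phi(\bh)$ modulo $1$ to $[-\frac12,\frac12]^k$, and round each
coordinate towards zero to a multiple of $\eta$. The result is a point
$\eta\bv$, with $\bv\in\Z^k$, such that
\[
 \|\Gamma_\phi(\bh)-\eta\bv\|\le\eta,\qquad
 W(\Gamma_\phi(\bh))\le\prod_{j=1}^k\Bigl(1+\frac{|v_j|}{9k}\Bigr)^{-1}.
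\]
By \eqref{eq:cube}, each $\bv$ arises from $O(N^D\delta)$ vectors $\bh$.
H\"older's inequality with $p=s/2^{d-1}>1$ now yields
\[
 |\sigma(\phi,\mathcal I)|^s\ll N^{-D}\sum_{|\bh|\le N}W(\Gamma_\phi(\bh))^p
 \ll\delta\,\biggl(\sum_{v\in\Z}\Bigl(1+\frac{|v|}{9k}\Bigr)^{-p}\biggr)^{k}
 \ll\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $Y\subset\C^D$ be a nonempty algebraic cone defined over $\Q$, and suppose
that the set $\{\bu\in\C^k:(\bu,\dots,\bu)\in Y\}$ has dimension $k-m$. For
$H\ge1$, there are $O_Y(H^{D-m})$ integer points $\bh\in Y$ with
$|\bh|\le H$.
\end{lemma}

\begin{proof}
Every irreducible component of $Y$ is a cone, so it meets the $k$-dimensional
diagonal at the origin. The affine dimension theorem
\cite[Proposition I.7.1]{Hartshorne} gives $k-m\ge\dim Y+k-D$, that is,
$\dim Y\le D-m$. By Noether normalization over $\Q$
\cite[Theorem 13.3]{Eisenbud}, some linear map $\C^D\to\C^{\dim Y}$ with
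integer coefficients is finite on $Y$, so its fibres in $Y$ have bounded size.
It sends the points in question to $O(H^{\dim Y})$ integer points.
\end{proof}

\begin{proposition}\label{prop:weyl}
If $P\in\Z[X_1,\dots,X_k]$ has degree $d\ge2$, then the estimate
\eqref{eq:weyl} holds for every $\rho$ with $0<\rho<\B(P)/C_d$.
\end{proposition}

\begin{proof}
Fix $K\ge1$ with $|\Gamma_P(\bh)|\le K|\bh|^{d-1}$ for all $\bh$. Let
$\alpha\notin\M_N(Q)$. We may assume $Q\ge K$, since otherwise the trivial
bound suffices. Dirichlet's theorem provides $1\le q\le Q$ with
$\|q\alpha\|\le1/Q$, which forces $Q<N^{d/2}\le N^{d-1}$. Thus
$H=(Q/K)^{1/(d-1)}$ lies in $[1,N]$.

Suppose that $\bh\in\Z^D$ satisfies $|\bh|\le H$ and
$\|\alpha\Gamma_P(\bh)\|\le H^{d-1}N^{-d}$. If $\Gamma_P(\bh)$ had a nonzero
coordinate, its absolute value would be an integer $1\le q\le Q$ with
$\|q\alpha\|\le QN^{-d}$. This is excluded, so $\Gamma_P(\bh)=0$. By
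\eqref{eq:diag} and Lemma~\ref{lem:count}, there are $O(H^{D-\B(P)})$ such
$\bh$. Lemma~\ref{lem:weyl}, with $\phi=\alpha P$ and
$s=\B(P)/((d-1)\rho)>2^{d-1}$, gives
\[
 N^{-k}|S_{P,N}(\alpha)|\ll H^{-\B(P)/s}=(Q/K)^{-\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rank}, we may take $\rho>1$ in Proposition~\ref{prop:weyl}. Then
Proposition~\ref{prop:criterion}, applied to the sequence \eqref{eq:b}, gives
\eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

Put $R=r+1$ and $\mathbf A=(F_1,\dots,F_r,P)$. For $\bth\in\T^R$, define
\[
 E_N(\bth)=\sum_{\bn\in N\mathcal R\cap\Z^k}e(\bth\cdot\mathbf A(\bn)).
\]
Let $\M_N^{(R)}(Q)$ consist of those $\bth$ with $\|q\bth\|\le QN^{-d}$ for
some integer $1\le q\le Q$.

\begin{proposition}\label{prop:system}
Let $0<\rho<\B(\mathbf A)/(RC_d)$. Then $|E_N(\bth)|\ll N^kQ^{-\rho}$,
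uniformly for $Q\ge1$ and $\bth\notin\M_N^{(R)}(Q)$.
\end{proposition}

\begin{proof}
Let $K\ge1$ be large in terms of $\mathbf A$. As before, we may assume
$Q\ge K$. Dirichlet's theorem on simultaneous approximation provides
$1\le q\le Q$ with $\|q\bth\|\le Q^{-1/R}$, so
$Q<N^{dR/(R+1)}\le N^{R(d-1)}$. Define $H\in[1,N]$ by $H^{R(d-1)}=Q/K$.

Let $J(\bh)$ be the $k\times R$ matrix with columns $\Gamma_{A_i}(\bh)$, so
that $\Gamma_{\bth\cdot\mathbf A}(\bh)=J(\bh)\bth$. Suppose that
$\bh\in\Z^D$ satisfies $|\bh|\le H$ and $\|J(\bh)\bth\|\le H^{d-1}N^{-d}$. The
entries of $J(\bh)$ are integers of size $O(H^{d-1})$. If $J(\bh)$ had an
invertible $R\times R$ submatrix $J_0$, then $q=|\det J_0|$ would satisfy
\[
 1\le q\ll H^{R(d-1)},\qquad
 \|q\bth\|=\|\operatorname{adj}(J_0)\,J_0\bth\|\ll H^{R(d-1)}N^{-d}.
\]
For large $K$, this contradicts $\bth\notin\M_N^{(R)}(Q)$. Hence $\bh$ lies in
the cone where $J$ has rank less than $R$. By \eqref{eq:diag}, this cone meets
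the diagonal in $\Crit(\mathbf A)$, so Lemma~\ref{lem:count} leaves
$O(H^{D-\B(\mathbf A)})$ choices for $\bh$. Split $N\mathcal R\cap\Z^k$ into
a bounded number of $N$-boxes, and apply Lemma~\ref{lem:weyl} to each with
$s=\B(\mathbf A)/(R(d-1)\rho)>2^{d-1}$. This gives
$N^{-k}|E_N(\bth)|\ll H^{-\B(\mathbf A)/s}=(Q/K)^{-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By \eqref{eq:varrank}, we may take $\rho>r+\frac32$ in
Proposition~\ref{prop:system}. Let $b$ be the sequence \eqref{eq:b}, and
choose $c$ with $|P|\le cN^d$ on $N\mathcal R$. Orthogonality gives
\[
 \sum_{\bn\in V_N}b(P(\bn))
 =\int_\T\int_{\T^r}E_N(\bbe,\alpha)B_N(\alpha)\dd\bbe\dd\alpha.
\]
The argument leading to \eqref{eq:dyadic} shows that
\[
 N^{rd-k}\Bigl|\sum_{\bn\in V_N}b(P(\bn))\Bigr|
 \ll\sum_{j\ge0}2^{-j\rho}I_N^*(2^j),\qquad
 I_N^*(Q)=N^{rd}\int_{\M_N^{(R)}(Q)}|B_N(\alpha)|\dd\bbe\dd\alpha.
\]
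For each $q$, the vectors $\bbe$ with $\|q\bbe\|\le QN^{-d}$ form a set of
measure at most $(2QN^{-d})^r$. Therefore
\[
 I_N^*(Q)\le(2Q)^r\sum_{q\le Q}\int_{\|q\alpha\|\le QN^{-d}}
 |B_N(\alpha)|\dd\alpha.
\]
Each of these integrals is $O(Q^{1/2})$ by Cauchy--Schwarz, so
$I_N^*(Q)\ll Q^{r+3/2}$. Each is also at most $I_N(Q)$, so $I_N^*(Q)\to0$ for
fixed $Q$ by Lemma~\ref{lem:I}. Dominated convergence now proves
\eqref{eq:var}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} V. Bergelson and F. K. Richter, Dynamical generalizations of the
prime number theorem and disjointness of additive and multiplicative semigroup
actions, \emph{Duke Math. J.} \textbf{171} (2022), 3133--3200.

\bibitem{Bernert} C. Bernert, The singular series of a cubic form in many
variables and a new proof of Davenport's Shrinking Lemma, arXiv:2310.02036.

\bibitem{Birch} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc.
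London Ser. A} \textbf{265} (1962), 245--263.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, Forms in many variables
and differing degrees, \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 357--394.

\bibitem{BP} T. D. Browning and S. M. Prendiville, Improvements in Birch's
theorem on forms in many variables, \emph{J. Reine Angew. Math.} \textbf{731}
(2017), 203--234.

\bibitem{Chowla} S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth
Problem}, Gordon and Breach, 1965.

\bibitem{Davenport} H. Davenport, \emph{Analytic Methods for Diophantine
Equations and Diophantine Inequalities}, 2nd ed., Cambridge University Press,
2005.

\bibitem{DS1} K. Destagnol and E. Sofos, Rational points and prime values of
polynomials in moderately many variables, \emph{Bull. Sci. Math.}
\textbf{156} (2019), arXiv:1801.03082.

\bibitem{DS2} K. Destagnol and E. Sofos, Averages of arithmetic functions over
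polynomials in many variables, arXiv:2409.18116.

\bibitem{DW} Y. Diao and L. Wurzinger, Forms and polynomial covers in many
variables, arXiv:2611.33114.

\bibitem{DLMS} S. Donoso, A. N. Le, J. Moreira and W. Sun, Averages of
completely multiplicative functions over the Gaussian integers: a dynamical
approach, \emph{Trans. Amer. Math. Soc.} \textbf{377} (2024).

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{QZ} Z. Qi and C. Zheng, A criterion for equidistribution along the
$\Omega$ function over polynomial sequences with applications,
arXiv:2607.25454.

\bibitem{WY} B. Wang and D. Yang, Dynamical Chowla conjecture for polynomials
of several variables, arXiv:2610.34912.

\bibitem{WangYi} B. Wang and S. Yi, Averaged dynamical generalizations of
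Chowla's conjecture, arXiv:2609.14492.

\end{thebibliography}
\end{document}
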